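\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}\vspace{5pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{On the exact maximum induced density of regular graphs with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pippenger and Golumbic proved that every graph $H$ on $h$ vertices has inducibility at least $h!/(h^h-h)$, and asked when equality holds. We answer this question for all large $d$-regular graphs in which no two vertices have more than $d/(\ln h)^{10}$ common neighbors: equality holds if and only if $H$ is connected. Moreover, if $H$ is connected then, for every $n$, the $n$-vertex graphs with the most induced copies of $H$ are exactly its nested balanced blowups.

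The degree may be as small as $(\ln h)^{10}$, and nothing is assumed about expansion, girth or automorphisms. The exponent $10$ cannot be replaced by a number smaller than $1$.

The result follows from a more general theorem, which also allows dense and irregular graphs and contains the known results on almost all graphs and on Paley graphs.
\end{abstract}

\section{Introduction}

Let $H$ be a graph on $h$ vertices. A {\em copy} of $H$ in a graph $G$ is a set of vertices that induces a graph isomorphic to $H$. We write $i_H(G)$ for the number of copies, and $i_H(n)$ for its maximum over graphs $G$ with $n$ vertices. The {\em inducibility} of $H$ is $i_H=\lim_{n\to\infty} i_H(n)/\binom nh$.

One construction is available for every $H$. Split $n$ vertices into $h$ parts whose sizes $a_1,\ldots,a_h$ differ by at most one. Join two parts completely if the corresponding vertices of $H$ are adjacent, and leave them unjoined otherwise. Then repeat this inside each part, placing an arbitrary graph on any part with fewer than $h$ vertices. The resulting graphs are the {\em nested balanced blowups} of $H$. Put $f(n,h)=\prod a_i$, and let
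$$
g(n,h)=f(n,h)+\sum_{i=1}^h g(a_i,h)\quad (n\ge h),\qquad g(n,h)=0\quad (n<h).
$$
The construction gives $i_H(n)\ge g(n,h)$, and hence $i_H\ge h!/(h^h-h)$. This bound is due to Pippenger and Golumbic \cite{PG}, who asked which graphs attain it. One calls $H$ a {\em fractalizer} if, for every $n$, each graph attaining $i_H(n)$ is a nested balanced blowup of $H$.

Pippenger and Golumbic conjectured that the bound is attained by all cycles of length at least five, that is, by the connected $2$-regular graphs with $h\ge5$. Balogh, Hu, Lidick\'y and Pfender \cite{BHLP} settled $h=5$. Kr\'al', Norin and Volec \cite{KNV} came within a factor $2$ for all $h$, and two recent papers \cite{cyc1,cyc2} prove the conjecture for large $h$.

A second line of work concerns graphs of large degree. Yuster \cite{Y} proved that almost all graphs satisfy $i_H(n)=g(n,h)$ for $n\le 2^{\sqrt h}$, and raised again the problem of finding all graphs of minimum inducibility. Independently, Fox, Huang and Lee \cite{FHL} proved that almost all graphs are fractalizers. Fox, Sauermann and Wei \cite{FSW} did the same for random Cayley graphs of abelian groups. Kiem and Wei \cite{KW} obtained explicit examples, among them the large Paley graphs of prime order.

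The arguments of \cite{Y,FSW,KW} use two properties of $H$. The first is a small set of vertices whose neighborhoods tell all other vertices apart. In a graph of maximum degree $d$ such a set has size $\Omega(h/d)$, so this tool weakens as $H$ becomes sparse. The second is precise control of the isomorphisms between large induced subgraphs of $H$. For Paley graphs, for example, this control comes from direction theorems in finite geometry.

We show that for regular graphs with small codegrees neither property is needed. The {\em codegree} of two distinct vertices is the number of their common neighbors.

\begin{theorem}\label{t:regular}
Let $h$ be sufficiently large, and let $H$ be a $d$-regular graph on $h$ vertices in which every codegree is at most $d/(\ln h)^{10}$.
\begin{enumerate}
\item If $H$ is connected, then $H$ is a fractalizer, $i_H(n)=g(n,h)$ for all $n$, and $i_H=h!/(h^h-h)$.
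\item If $H$ is disconnected, then $i_H>h!/(h^h-h)$.
\end{enumerate}
\end{theorem}

This is an analogue of the Pippenger--Golumbic conjecture in higher degree. It applies to every large connected regular graph that has no $4$-cycle and has degree at least $(\ln h)^{10}$, such as the incidence graph of any large projective plane. The graphs it covers may have cut vertices, large diameter, and very large automorphism groups.

In Section \ref{s:class} we define a wider family $\Q_h$, whose members we call {\em degree-rigid}. Our main result is stated for this family.

\begin{theorem}\label{t:main}
Let $h$ be sufficiently large and let $H\in\Q_h$.
\begin{enumerate}
\item For every $n$ we have $i_H(n)=g(n,h)$, and the graphs attaining this value are exactly the nested balanced blowups of $H$.
\item If $G$ has $n\ge h$ vertices and $i_H(G)\ge(1-h^{-21})f(n,h)$, then changing at most $3h^{-20}n^2$ pairs turns $G$ into a blowup of $H$ with arbitrary graphs inside the parts.
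\end{enumerate}
\end{theorem}

The family $\Q_h$ contains every connected $d$-regular graph with $d\le h/2$ whose largest and smallest codegrees differ by at most $d/(\ln h)^{10}$. With probability $1-o(1)$ it also contains $G(h,p)$, for $(\ln h)^{22}/h\le p\le1/2$. Thus the known theorems on $G(h,1/2)$ and on Paley graphs of prime order are special cases of Theorem \ref{t:main}.

The codegree condition is best possible up to the power of the logarithm.

\begin{theorem}\label{t:sharp}
For infinitely many $h$ there is a connected $d$-regular graph $H$ on $h$ vertices, with all codegrees at most $(1+o(1))d/\ln h$, for which $i_H>2h!/(h^h-h)$.
\end{theorem}

The proof of Theorem \ref{t:main} has three steps. First, we compare a nearly extremal graph with the graphs obtained from it by cloning and deleting vertices. This shows that, after symmetrization, the host inherits the codegree bounds of $H$. Second, we count copies in such a host. Since $H$ is regular, the difference of two copies satisfies a linear equation at each of their common vertices. These equations allow us to recover the whole difference from a small random sample of it. So there are few copies, and one of them carries almost all the weight. Third, we undo the symmetrization one vertex at a time and show that the blowup structure persists.

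Several ingredients are borrowed. Symmetrization goes back to Zykov \cite{Z}, and the passage to a host in which every pair is covered is standard for hypergraph Lagrangians \cite{FR}. Identifying vertices by their neighbors in a small labeled set is the basic tool of \cite{Y,FSW}. Counting sets through small fingerprints is in the spirit of Kleitman and Winston \cite{KlW}. The final cleaning of wrong pairs follows the usual stability scheme, as in \cite{BHLP,FSW}.

Section \ref{s:prelim} contains the cloning and deletion estimates, and Section \ref{s:class} introduces $\Q_h$. In Section \ref{s:main} we derive Theorem \ref{t:main} from a symmetrization lemma. Section \ref{s:reduced} reduces that lemma to a counting lemma, which is proved in Section \ref{s:count}. Theorems \ref{t:regular} and \ref{t:sharp} are proved in Section \ref{s:ind}, and the last section lists open problems.

\section{Preliminaries}\label{s:prelim}

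Throughout, $V(H)=[h]$ and $h$ is sufficiently large. Asymptotic notation refers to $h\to\infty$ and is uniform in $n$. When $n\ge h$ is understood, we write
$$
f=f(n,h),\qquad m=\lceil n/h\rceil .
$$
Any $h$ nonnegative integers with sum at most $n$ have product at most $f$. A partition is {\em equitable} if its part sizes differ by at most one. The next lemma is essentially Lemma 2.1 of \cite{Y}.

\begin{lemma}\label{l:f}
For integers $t\ge0$ we have $f(n+t,h)\le e^{2t/m}f$ and, if $t\le n$, also $f(n-t,h)\le e^{-t/m}f$. A partition of $n$ into $h$ parts that is not equitable has product at most $(1-m^{-2})f$.
\end{lemma}
\Proof
For $k\ge h$ we have $f(k+1,h)/f(k,h)=1+1/\lfloor k/h\rfloor$ and $f(k-1,h)/f(k,h)=1-1/\lceil k/h\rceil$. As $\lfloor n/h\rfloor\ge m/2$, the first two bounds follow.

For the third, repeatedly move a unit from a largest part to a smallest one until the partition is equitable. The product never decreases. The last move replaces two sizes $a+1,b-1$ by $a,b$, where $b\le a\le m$, and $(a+1)(b-1)\le(1-m^{-2})ab$.
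\qed

Define
$$
\rho=\sup_{n\ge h}\frac{i_H(n)}{f(n,h)} .
$$
Then $1\le\rho<\infty$, since $i_H(n)\le n^h$ and $f\ge(m/2)^h$. The following lemma holds for every $H$. It is useful even before $\rho$ is known, because we will apply it to graphs with about $\rho f$ copies.

\begin{lemma}\label{l:tail}
Let $G$ have $n\ge h$ vertices, and let $Z,U$ be disjoint vertex sets with $|Z|=r\le4$.
\begin{enumerate}
\item[(i)] For $t\ge0$, at most $\rho fm^{-r}e^{2r+2|U|/m}\,2^{-t}$ copies of $H$ contain $Z$ and at least $t$ vertices of $U$. In particular, at most $e^{2r}\rho fm^{-r}$ copies contain $Z$.
\item[(ii)] If $t\ge30$ and $|U|\ge12tm$, then at most $\rho fm^{-r}e^{-t}$ copies contain $Z$ and at most $t$ vertices of $U$.
\end{enumerate}
\end{lemma}
\Proof
For (i), replace each vertex of $Z$ by $m$ clones and each vertex of $U$ by two clones. Every copy in question gives at least $m^r2^t$ copies in the new graph, and different copies give different ones. By Lemma \ref{l:f}, the new graph has at most $\rho fe^{2r+2|U|/m}$ copies.

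For (ii), let $N$ be the number of copies in question. Replace each vertex of $Z$ by $m$ clones, which leaves at most $2hm$ vertices. Then delete each vertex of $U$ independently with probability $1/2$. The expected number of remaining copies is at least $Nm^r2^{-t}$. If $X$ vertices are deleted, then by Lemma \ref{l:f} at most $\rho fe^8e^{-X/(2m)}$ copies remain. Also,
$$
\mathbb E\, e^{-X/(2m)}=\left(\frac{1+e^{-1/(2m)}}2\right)^{|U|}\le e^{-|U|/(6m)}\le e^{-2t}.
$$
Hence $N\le\rho fm^{-r}e^{8-2t}2^t\le\rho fm^{-r}e^{-t}$.
\qed

We use Bernstein's inequality in the following form. If $X$ has variance at most $V$ and is a sum of independent variables, each within $M$ of its mean, then
\begin{equation}\label{e:bern}
\Pr\big[\,|X-\mathbb EX|\ge a\,\big]\le2\exp\left(-\frac{a^2}{2V+Ma}\right).
\end{equation}

\section{Degree-rigid graphs}\label{s:class}

\begin{definition}[degree-rigid]
A graph $H$ on $h$ vertices belongs to $\Q_h$ if the following hold for some real $d$ with $(\ln h)^{10}\le d\le h/2$.
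\begin{enumerate}
\item $H$ is connected.
\item Every degree is within $2d/(\ln h)^{10}$ of $d$, and every codegree is within $2d/(\ln h)^{10}$ of $d^2/h$.
\item If $s\ge1$ and $\psi$ is an isomorphism between two induced subgraphs of $H$ on $h-s$ vertices, then fewer than $s$ vertices $v$ have $\deg_H\psi(v)\ne\deg_Hv$.
\end{enumerate}
\end{definition}

Condition 3 does not limit the number of maps $\psi$, and it holds automatically if $H$ is regular. We use it as follows: when two copies of $H$ share exactly $h-s$ vertices, fewer than $s$ of these have different degrees in the two copies.

\begin{lemma}\label{l:regular}
Let $H$ be connected and $d$-regular with $d\le h/2$. If its largest and smallest codegrees differ by at most $d/(\ln h)^{10}$, then $H\in\Q_h$.
\end{lemma}
\Proof
The average codegree is $d(d-1)/(h-1)$. If the codegrees are not all equal, then $d\ge(\ln h)^{10}$ by assumption. If they are all equal, then they are positive by connectivity, so $d(d-1)\ge h-1$ and again $d\ge(\ln h)^{10}$. The average codegree is within $1$ of $d^2/h$, and Condition 2 follows.
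\qed

\begin{lemma}\label{l:random}
If $(\ln h)^{22}/h\le p\le1/2$, then $G(h,p)\in\Q_h$ with probability $1-o(1)$.
\end{lemma}
\Proof
Take $d=ph$. Connectivity is classical, and Condition 2 follows from (\ref{e:bern}). Condition 3 is trivial for $s>h/2$. For $s\le h/2$ we use a standard first moment argument (compare \cite{KSV,Y}) to show that no such $\psi$ moves $t\ge s$ vertices.

Given $s$ and $t$, there are at most $h^{s+2t}\le h^{3t}$ injections $\psi$ to consider. For each of them, at least $th/5$ pairs $e$ in the domain satisfy $\psi(e)\ne e$. Greedily choose at least $th/15$ of these so that all the pairs $e$ and $\psi(e)$ are distinct. Then $\psi$ is an isomorphism with probability at most $(1-2p(1-p))^{th/15}\le e^{-pth/15}$. Finally, $\sum_{t\ge1}th^{3t}e^{-pth/15}=o(1)$.
\qed

From now until the end of Section \ref{s:count}, fix $H\in\Q_h$ and its parameter $d$. Put
$$
\ell=\lceil(\ln h)^{1.1}\rceil,\qquad\eta=\ell^{-9}.
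$$
Then $d\ge\ell^9$, the errors in Condition 2 are at most $\eta d$, and $e^{-\Omega(\ell)}$ is smaller than any fixed power of $1/h$.

A vertex {\em distinguishes} $x$ and $y$ if it is adjacent to exactly one of them. A {\em module} is a vertex set in which no two members are distinguished by a vertex outside the set.

\begin{lemma}\label{l:prime}
Any two vertices of $H$ are distinguished by at least $0.9d$ other vertices. Moreover, $H$ has no module $M$ with $2\le|M|<h$.
\end{lemma}
\Proof
All codegrees are at most $(1/2+\eta)d$, which gives the first claim. A module as in the statement therefore has $|M|\ge0.9d$. By connectivity, some outside vertex is adjacent to all of $M$, so $|M|\le(1+\eta)d$. There is only one such vertex, since two would have codegree at least $|M|$. Thus each vertex of $M$ has at least $(1-\eta)d-1$ neighbors in $M$. Any two of them then have codegree above $0.9d$, a contradiction.
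\qed

\section{Proof of the main result}\label{s:main}

Let $V_1,\ldots,V_h$ be disjoint, possibly empty, sets of vertices of a graph $G$. A pair $x\in V_i$, $y\in V_j$ with $i\ne j$ is {\em wrong} if exactly one of $xy\in E(G)$ and $ij\in E(H)$ holds. A {\em transversal} consists of one vertex from each set, and it is {\em good} if it contains no wrong pair. Let $\tau(G)$ be the largest number of good transversals over all partitions of $V(G)$ into $h$ parts. Clearly $\tau(G)\le f$.

A copy of $H$ without wrong pairs meets each part in a module. So by Lemma \ref{l:prime},
\begin{equation}\label{e:clean}
\text{a copy without wrong pairs is a good transversal or lies inside one part.}
\end{equation}

The following lemma is proved in Sections \ref{s:reduced} and \ref{s:count}.

\begin{lemma}\label{l:sym}
Let $G$ have $n\ge h$ vertices and $i_H(G)\ge\rho f/2$. There are graphs $G=G_0,G_1,\ldots,G_r$ on $V(G)$, any two consecutive ones differing only in pairs at a single vertex, such that $\tau(G_r)$ and all the numbers $i_H(G_j)$ are at least $i_H(G)-h^{-22}\rho f$.
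\end{lemma}

Apply the lemma to graphs for which $i_H(G)/f$ approaches $\rho$. Since $\tau(G_r)\le f$, we obtain $\rho(1-h^{-22})\le1$. For the rest of this section we may therefore use $\rho\le3/2$.

We first describe the copies whose wrong pairs all meet one vertex.

\begin{lemma}\label{l:role}
Let $V_1,\ldots,V_h$ partition $V(G)\setminus\{x\}$. Put $P_j=\prod_{i\ne j}|V_i|$. Let $N_j$ count the choices of $v_i\in V_i$ for $i\ne j$ such that $x$ is adjacent to $v_i$ exactly when $ij\in E(H)$.
\begin{enumerate}
\item[(i)] If $j\ne k$, then $N_jN_k\le2^{-d}P_jP_k$.
\item[(ii)] Let $C$ be a copy containing $x$ such that $C\setminus\{x\}$ has no wrong pair. Then either $C$ has at least $0.9d$ vertices in one part, or $C\setminus\{x\}$ is counted by some $N_j$.
\end{enumerate}
\end{lemma}
\Proof
Each $N_j$ is a product with one factor for each $i\ne j$. If $i\notin\{j,k\}$ distinguishes $j$ and $k$, then its factors in $N_j$ and $N_k$ add up to $|V_i|$, so their product is at most $|V_i|^2/4$. There are at least $0.9d$ such indices, which proves (i).

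For (ii), suppose two vertices of $C\setminus\{x\}$ lie in the same part. Every vertex of $C$ that distinguishes them, except possibly $x$, lies in this part too, and the first alternative holds. Otherwise $C\setminus\{x\}$ has one vertex $v_i$ in each part except some $V_j$, and $v_i\mapsto i$ is an isomorphism onto $H-j$. By Condition 3 with $s=1$, the degree of $v_i$ in $C$ is $\deg_Hi$. Hence $x$ is adjacent to $v_i$ exactly when $ij\in E(H)$.
\qed

\begin{lemma}\label{l:local}
Suppose $m\ge h^9$ and $\tau(G)\ge(1-h^{-8})f$. Let $V_1,\ldots,V_h$ be a partition attaining $\tau(G)$, and put $P=\prod|V_i|$. Then $|V_i|=(1+O(h^{-4}))m$ for all $i$, and
\begin{equation}\label{e:local}
i_H(G)\le\frac{\tau(G)+P}2+\sum_{i=1}^hi_H(G[V_i]).
\end{equation}
\end{lemma}
\Proof
Put $z_i=h|V_i|/n$. As $P\ge(1-h^{-8})(n/h-1)^h$, we have $\sum_i(z_i-1-\ln z_i)=O(h^{-8})$. All terms are nonnegative, so $z_i=1+O(h^{-4})$. In particular, for $r\le3$ the product of any $h-r$ part sizes is $(1+o(1))f/m^r$.

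Let $k$ be the number of wrong pairs, and put $u=kf/m^2$. Between any two parts, at most a fraction $h^{-8}$ of the pairs are wrong. Thus $k\le h^{-6}m^2$. Some two parts span at least $k/\binom h2$ wrong pairs, so
$$
P-\tau(G)\ge u/h^2 .
$$
By (\ref{e:clean}), it suffices to show that $O(u/h^3)$ copies contain a wrong pair.

The wrong pairs of such a copy include two disjoint pairs, or form a triangle, or form a star. A graph with $k$ edges has $O(k^{3/2})$ triangles. By Lemma \ref{l:tail}(i), the first two cases therefore account for
$$
O(k^2f/m^4)+O(k^{3/2}f/m^3)=O(u/h^3)
$$
copies. By the same lemma, only $O(h2^{-0.9d}u)$ copies contain a wrong pair and have at least $0.9d$ vertices in one part.

In each remaining copy the wrong pairs form a star, say with center $x\in V_i$. Let $M_j(x)$ be the number of good transversals that contain $x$ after $x$ is moved to $V_j$. By Lemma \ref{l:role}(ii), the copy is counted by $M_j(x)$ for some $j$, and $j\ne i$ because the copy contains a wrong pair.

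We bound $M_j(x)$ in two ways. The partition attains $\tau(G)$, so $M_j(x)\le M_i(x)$. With Lemma \ref{l:role}(i) this gives
$$
M_j(x)\le\sqrt{N_iN_j}\le2^{1-d/2}f/m .
$$
Next, let $k(x)$ be the number of wrong pairs at $x$, and fix two indices outside $\{i,j\}$ that distinguish $i$ and $j$. In each transversal counted by $M_j(x)$, the vertices in these two parts form wrong pairs with $x$ in the original partition. Hence $M_j(x)\le2k(x)^2f/m^3$.

The geometric mean of the two bounds is $2^{1-d/4}k(x)f/m^2$. Summing over $x$ and $j$ leaves at most $4h2^{-d/4}u$ copies, as required.
\qed

We can now undo the symmetrization. Put $\delta=h^{-20}$.

\begin{lemma}\label{l:back}
If $i_H(G)\ge(1-h^{-21})f$, then $\tau(G)\ge(1-3\delta)f$. If in addition $m<h^9$, then $\tau(G)=f$.
\end{lemma}
\Proof
Take the sequence from Lemma \ref{l:sym}. Then $i_H(G_j)\ge(1-\delta)f$ for all $j$, and $\tau(G_r)\ge(1-\delta)f$. We prove the conclusion for every $G_j$ by downward induction. Let $x$ be the vertex at which $G_j$ and $G_{j+1}$ differ.

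\medskip\noindent
{\bf Case 1:} $m<h^9$. If a graph has $\tau<f$, then a partition attaining $\tau$ is not equitable or has a wrong pair. In either case $\tau\le(1-m^{-2})f<(1-2\delta)f$. In particular, $\tau(G_r)=f$.

Suppose $\tau(G_{j+1})=f$. Then $G_j-x$ has a partition without wrong pairs, with parts of size at most $m$. By Lemma \ref{l:tail}(i), only $O(h2^{-0.9d}f)$ copies in $G_j$ have at least $0.9d$ vertices in one part. In the notation of Lemma \ref{l:role}, every $P_k$ is at most $f$, so all the numbers $N_k$ except a largest one are at most $2^{-d/2}f$.

Put $x$ into the part for which $N_k$ is largest. By (\ref{e:clean}) and Lemma \ref{l:role}(ii), all but $\delta f$ copies in $G_j$ are now good transversals. Thus $\tau(G_j)\ge(1-2\delta)f$, which forces $\tau(G_j)=f$.

\medskip\noindent
{\bf Case 2:} $m\ge h^9$. Suppose $\tau(G_{j+1})\ge(1-3\delta)f$. By the size estimate of Lemma \ref{l:local}, the vertex $x$ lies in at most $2f/m$ transversals of a partition attaining this value. Hence $\tau(G_j)\ge(1-h^{-8})f$, and (\ref{e:local}) applies to $G_j$. The sum in (\ref{e:local}) is at most $h(2m)^h/h!\le\delta f/2$. Therefore
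$$
(1-\delta)f\le\frac{\tau(G_j)+f}2+\frac{\delta f}2,
$$
which gives $\tau(G_j)\ge(1-3\delta)f$.
\qed

\noindent
{\bf Proof of Theorem \ref{t:main}.}
Part 2 follows from Lemma \ref{l:back}: in a partition attaining $\tau(G)$, at most a fraction $3\delta$ of the pairs between any two parts are wrong.

Part 1 is trivial for $n<h$. Let $n\ge h$ and let $G$ attain $i_H(n)$, so that $i_H(G)\ge f$. Let $V_1,\ldots,V_h$ attain $\tau(G)$, and put $n_i=|V_i|$.

If $m<h^9$, then Lemma \ref{l:back} shows that the partition is equitable and has no wrong pair. If $m\ge h^9$, then (\ref{e:local}) holds. Correcting all wrong pairs gives a graph with $P+\sum i_H(G[V_i])$ copies. As $G$ is extremal, $\tau(G)=P$, and again there is no wrong pair. In both cases (\ref{e:clean}) shows that each $G[V_i]$ is extremal and that
\begin{equation}\label{e:rec}
i_H(n)=\prod_{i=1}^hn_i+\sum_{i=1}^hi_H(n_i).
\end{equation}

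It remains to show that the partition is equitable when $m\ge h^9$. Let $m/2\le t\le2m$. Deleting a random vertex and cloning a random vertex give, respectively,
$$
i_H(t)\ge\frac{t+1-h}{t+1}\,i_H(t+1),\qquad i_H(t)\ge\frac{t-1+h}{t-1}\,i_H(t-1).
$$
Consequently,
$$
i_H(t+1)-2i_H(t)+i_H(t-1)\le\frac{2h(h-1)}{t^2-(h-1)^2}\binom th=o(f/m^2).
$$
Suppose that $n_1\ge n_2+2$, and replace these sizes by $n_1-1$ and $n_2+1$. The product in (\ref{e:rec}) increases by $(1+o(1))(n_1-n_2-1)f/m^2$. The sum decreases by at most $(n_1-n_2-1)\cdot o(f/m^2)$. A blowup with the new sizes and with extremal graphs inside its parts thus has more copies than $G$, a contradiction.

By induction on $n$, we conclude that $i_H(n)=g(n,h)$ and that $G$ is a nested balanced blowup. Conversely, every nested balanced blowup has at least $g(n,h)$ copies, so it is extremal.
\qed

\section{Properties of reduced hosts}\label{s:reduced}

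In this section and the next we assume nothing about $\rho$ beyond its definition.

Let $F$ be a graph with positive integer vertex weights $w$ whose sum is $n$. Let $F(w)$ be its blowup, in which each vertex $x$ becomes an independent class of size $w(x)$. By Lemma \ref{l:prime}, a copy of $H$ meets each class at most once. Hence
$$
i_H(F(w))=\sum_Cw(C),\qquad\text{where } w(C)=\prod_{x\in C}w(x)
$$
and $C$ ranges over the copies of $H$ in $F$.

\begin{definition}[reduced host]
The pair $(F,w)$ is {\em reduced} if $h\le|V(F)|\le h^{25}$ and, for any two vertices of $F$, the copies containing both have total weight more than $h^{-50}\rho f$.
\end{definition}

\begin{lemma}\label{l:merge}
If $i_H(G)\ge\rho f/2$, then $G$ can be transformed into $F(w)$ for a reduced host $(F,w)$, changing the pairs at one vertex in each step, so that the number of copies never falls below $i_H(G)-h^{-22}\rho f/2$.
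\end{lemma}
\Proof
Start with $F=G$ and all weights equal to $1$. As a function of two weights, the number of copies has the form
$$
c_0+c_1w(x)+c_2w(y)+c_3w(x)w(y)
$$
with nonnegative coefficients. Suppose $c_1\ge c_2$. To {\em merge} the two classes, turn the vertices in the class of $y$ into clones of $x$, one at a time. At every moment the loss is at most $c_3w(x)w(y)$, the number of copies that met both classes before the merge.

First merge classes as long as there are two of size at most $h^{-25}n$. Each class so created has size at most $2h^{-25}n$. Hence the sum of $w(x)w(y)$ over all these merges, which counts the pairs brought into a common class, is at most $h^{-25}n^2$. By Lemma \ref{l:tail}(i), we always have $c_3\le e^4\rho f/m^2$. So we lose at most $e^4h^{-23}\rho f$ copies, and at most $h^{25}$ classes remain.

Next merge classes as long as there are two that are met simultaneously by at most $h^{-50}\rho f$ copies. This loses at most $h^{-25}\rho f$ further copies. Some copies remain, so the final host has at least $h$ vertices and is reduced.
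\qed

Fix a reduced host $(F,w)$. From now on $N(x)$ denotes a neighborhood in $F$. We speak of the {\em sparse case} if $d\le\eta h$, and of the {\em dense case} otherwise. Put $\Delta=d/\ell^8\ge\ell$. In the sparse case, every codegree of $H$ is at most $2\eta d\le\Delta$.

\begin{definition}[tame copy]
In the sparse case, a copy $C$ in $F$ is {\em tame} if
$$
|N(x)\cap C|\le80d\quad\text{and}\quad|N(x)\cap N(y)\cap C|\le40\Delta
$$
for all distinct $x,y\in V(F)$. In the dense case, $C$ is {\em tame} if any two vertices of $F$ are distinguished by at least $d/40$ vertices of $C$.
\end{definition}

The point of this definition is that $x$ and $y$ need not belong to $C$.

\begin{lemma}\label{l:tame}
The copies that are not tame have total weight at most $h^{-60}\rho f$.
\end{lemma}
\Proof
Fix distinct $x,y\in V(F)$. Let $Z$ consist of one vertex from each of their classes in $F(w)$. The host is reduced and $w(x)w(y)\le h^2m^2$, so
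\begin{equation}\label{e:pair}
\text{more than } h^{-52}\rho f/m^2\text{ copies in $F(w)$ contain $Z$.}
\end{equation}

In the sparse case, let $U$ be the common neighborhood of $Z$ in $F(w)$. Every copy containing $Z$ has at most $\Delta$ vertices in $U$. By (\ref{e:pair}) and Lemma \ref{l:tail}(ii), we get $|U|<12\Delta m$. Now apply Lemma \ref{l:tail}(i) with no prescribed vertices. At most $\rho fe^{24\Delta}2^{-40\Delta}\le e^{-\ell}\rho f$ copies have $40\Delta$ or more vertices in $U$.

The same argument, with $2d$ in place of $\Delta$, shows that a vertex in the class of $x$ has at most $24dm+1$ neighbors. So at most $e^{-\ell}\rho f$ copies contain $80d$ or more of these neighbors.

In the dense case, let $U$ be the set of vertices outside $Z$ that distinguish its two members. Every copy containing $Z$ has at least $0.9d$ vertices in $U$. By (\ref{e:pair}) and Lemma \ref{l:tail}(i), we have $h^{-52}<e^{4+2|U|/m}2^{-0.9d}$, so $|U|\ge0.3dm$. By Lemma \ref{l:tail}(ii), at most $e^{-d/40}\rho f$ copies have fewer than $d/40$ vertices in $U$.

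In both cases, summing over the at most $h^{50}$ choices of $x,y$ completes the proof.
\qed

It follows that tame copies exist. Let $C_0$ be a tame copy of largest weight, and call $|C\setminus C_0|$ the {\em distance} of a copy $C$.

\begin{lemma}\label{l:weight}
A tame copy $C$ at distance $s$ has $w(C)\le2^{-s}f$.
\end{lemma}
\Proof
Match $C\setminus C_0$ with $C_0\setminus C$, and use $w(x)w(y)\le(w(x)+w(y))^2/4$ for each matched pair. The $s$ sums $w(x)+w(y)$, together with the weights on $C\cap C_0$, are $h$ integers with sum at most $n$. Thus $w(C)^2\le w(C)w(C_0)\le4^{-s}f^2$.
\qed

The heart of the proof is the next lemma.

\begin{lemma}\label{l:count}
There is no tame copy at distance $s$ for $1\le s<\ell$. For $s\ge\ell$ there are at most $2^{s/2}$.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{l:sym}.}
Take the sequence given by Lemma \ref{l:merge}, which ends in $G_r=F(w)$. The classes of $C_0$ extend to a partition of $V(G_r)$, so $\tau(G_r)\ge w(C_0)$. By Lemmas \ref{l:tame}, \ref{l:weight} and \ref{l:count},
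$$
w(C_0)\ge i_H(G_r)-h^{-60}\rho f-f\sum_{s\ge\ell}2^{-s/2}\ge i_H(G)-h^{-22}\rho f .
$$
\qed

\section{Proof of Lemma \ref{l:count}}\label{s:count}

Let $C$ be a tame copy at distance $s\ge1$, and fix an isomorphism $\varphi:F[C]\to H$. Put
$$
A=C\setminus C_0,\qquad R=C_0\setminus C,\qquad D=A\cup R,\qquad W=C\cap C_0 .
$$
Let $\xi$ be $1$ on $A$, $-1$ on $R$, and $0$ elsewhere. For $v\in W$, the sum $\sum_{y\in N(v)}\xi(y)$ is the degree of $v$ in $C$ minus its degree in $C_0$. Call $v$ {\em balanced} if this sum is zero. By Condition 3, fewer than $s$ vertices of $W$ are unbalanced. (If $H$ is regular, none is.)

A {\em record} is a list of at most $10^5s/\ell$ entries, each consisting of a vertex of $F$ and one of $h+2$ tags. Since $\ell/\ln h\to\infty$, the number of records is at most
$$
(h^{27})^{10^5s/\ell}\le2^{s/2}.
$$
To prove the upper bound, it is therefore enough to give a procedure that recovers $C$ from $F$, $C_0$ and a suitable record.

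\subsection{The sparse case}

A vertex $x\in A$ has at least $0.9d-2s$ balanced neighbors in $W$, and each of them has a neighbor in $R$. By tameness, $0.9d-2s\le40\Delta s$. This gives $s\ge\ell$.

Call $v\in W$ {\em light} if it is balanced and has at most $\ell^6$ neighbors in $D$. Let $\Lambda$ be the set of light vertices, and put $B=C\setminus\Lambda$. At most $160ds$ edges join $D$ to $W$, so
\begin{equation}\label{e:B}
|B|+|R|\le3s+160ds/\ell^6\le200ds/\ell^6 .
\end{equation}
We will decide whether $x\in C$ in one of two ways. If $x$ has many neighbors in $B$, we use a small labeled sample of $B$. Otherwise we use the linear equations at the light neighbors of $x$.

\medskip\noindent
{\bf The record.} Put
$$
p=1/\ell,\qquad b=\frac d{100\ell^4},\qquad q=\frac\ell b=\frac{100\ell^5}d<1 .
$$
Let $S$ contain each vertex of $D$ independently with probability $p$. Let $T$ contain each vertex of $B\cup R$ independently with probability $q$. For $v\in C_0$ and $x\in V(F)$, define
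$$
\sigma(v)=\sum_{y\in N(v)\cap S}\xi(y),\qquad
X_x=\sum_{y\in S\setminus\{x\}}\xi(y)\,|N(x)\cap N(y)\cap\Lambda| .
$$
We claim that the following hold simultaneously with positive probability.
\begin{enumerate}
\item[P1.] $|S|+|T|\le10^5s/\ell$.
\item[P2.] If $Y$ is one of the sets $N(x)\cap B$, $N(x)\cap R$ and $N(x)\cap N(y)\cap B$, where $x,y\in V(F)$, then $\big||Y\cap T|-q|Y|\big|\le q|Y|/2+\ell/10$.
\item[P3.] $|\sigma(v)|\le\ell^3$ for every light vertex $v$.
\item[P4.] $\big|X_x+p\,\xi(x)|N(x)\cap\Lambda|\big|\le pd/10$ for every $x\in V(F)$.
\end{enumerate}

By (\ref{e:B}) and Markov's inequality, P1 holds with probability at least $3/4$. The other properties consist of $O(h^{50})$ inequalities, so it suffices to show that each fails with probability $e^{-\Omega(\ell)}$. For P2 this is immediate from (\ref{e:bern}). For P3, note that $\sigma(v)$ has mean zero and variance at most $p\ell^6=\ell^5$ when $v$ is light.

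For P4 we use that light vertices are balanced:
$$
\mathbb EX_x=p\sum_{v\in N(x)\cap\Lambda}\ \sum_{y\in N(v)\setminus\{x\}}\xi(y)=-p\,\xi(x)|N(x)\cap\Lambda| .
$$
The coefficients $|N(x)\cap N(y)\cap\Lambda|$, for $y\in D\setminus\{x\}$, are at most $40\Delta$. Their sum is at most $80d\ell^6$. So the variance of $X_x$ is at most $3200p\Delta d\ell^6=3200d^2/\ell^3$. Applying (\ref{e:bern}) with $a=d/(10\ell)$ proves the claim.

Fix such $S$ and $T$. The record lists $S$, the set $T\cap R$, and the vertices $v\in T\cap B$ with their labels $\varphi(v)$. On $S$, the sign of $\xi$ is determined by membership in $C_0$. So the record determines $\sigma$. Let $\bar\sigma(v)$ be the point of $[-\ell^3,\ell^3]$ nearest to $\sigma(v)$. By P3, we have $\bar\sigma=\sigma$ on $\Lambda$.

We now recover $C$. The vertices of $S$ are known to lie in $D$, so we only consider $x\notin S$.

\medskip\noindent
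{\bf Step 1: marked vertices.} Call $x$ {\em marked} if it has at least $\ell/2$ neighbors in $T\cap B$. By P2 and tameness, two distinct vertices of $F$ have at most $60q\Delta+\ell/10<\ell/2$ common neighbors in $T\cap B$.

A marked vertex $x$ belongs to $C$ if and only if some vertex $u$ of $H$ is adjacent to all of $\varphi(N(x)\cap T\cap B)$. Indeed, if $x\in C$ we can take $u=\varphi(x)$. Conversely, given such a $u$, the vertices $x$ and $\varphi^{-1}(u)$ have at least $\ell/2$ common neighbors in $T\cap B$, so they coincide. This decides all marked vertices. By P2, every unmarked $x$ satisfies
\begin{equation}\label{e:unmarked}
|N(x)\cap B|<1.2b .
\end{equation}

\noindent
{\bf Step 2: unmarked vertices of $C_0$.} If such a vertex $x$ lies in $W$, then its degrees in $C$ and $C_0$ differ by at most $2\eta d$. As $A\subseteq B$, we get $|N(x)\cap R|\le|N(x)\cap A|+2\eta d<2b$. By P2, it then has fewer than $5\ell$ neighbors in $T\cap R$. So if $x$ has at least $5\ell$ neighbors in $T\cap R$, we know that $x\in R$.

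Otherwise P2 gives $|N(x)\cap R|<10.2b$. Together with (\ref{e:unmarked}), this shows that $x$ has fewer than $12b$ neighbors in $C_0\setminus\Lambda$. From the record we compute
$$
\theta(x)=\sum_{v\in N(x)\cap C_0}\bar\sigma(v).
$$
Since $x\notin S$, the light neighbors contribute exactly $X_x$. The others contribute at most $12b\ell^3=0.12pd$ in absolute value. By P4,
\begin{equation}\label{e:test}
\big|\theta(x)+p\,\xi(x)|N(x)\cap\Lambda|\big|\le0.22pd .
\end{equation}
If $x\notin D$, this gives $|\theta(x)|\le0.22pd$. If $x\in D$, then $|\theta(x)|\ge0.68pd$, because $x$ has at least $(1-\eta)d-12b\ge0.9d$ light neighbors. Thus $\theta(x)$ decides whether $x\in D$. At this point $R$ and $W$ are known.

\medskip\noindent
{\bf Step 3: unmarked vertices outside $C_0$.} For such a vertex $x$, compute $\theta(x)$ with $W$ in place of $C_0$. By (\ref{e:unmarked}), $x$ has fewer than $1.2b$ neighbors in $W\setminus\Lambda$, so (\ref{e:test}) holds again. If $x\in A$, then it has at least $(1-\eta)d$ neighbors in $C=B\cup\Lambda$, and at least $0.9d$ of them are light. The same test therefore decides whether $x\in A$.

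\medskip
We have recovered $C$, which completes the sparse case.

\subsection{The dense case}

Here $d>h/\ell^9$. Choose $\ell^{10}$ vertices of $C$ independently and uniformly. By tameness, a given pair of vertices of $F$ is distinguished by none of them with probability at most $e^{-\ell/40}$. So for some choice, all vertices of $F$ have different neighborhoods among the chosen vertices. These vertices and their labels determine $\varphi^{-1}(u)$ for every $u\in V(H)$. Hence the total number of tame copies is at most
$$
(h^{26})^{\ell^{10}}\le2^{\ell^{11}/2}.
$$
This proves the lemma for $s\ge\ell^{11}$. Assume from now on that $s<\ell^{11}$.

By Lemma \ref{l:tame}, the tame copies containing two given vertices $x,y$ of $F$ have total weight at least $h^{-51}f$. One of them has weight at least $2^{-\ell^{11}}f$, and by Lemma \ref{l:weight} its distance is at most $\ell^{11}\le\eta d$. Applying Condition 2 in that copy, we find that $|N(x)\cap C_0|$ is within $2\eta d$ of $d$, and that $|N(x)\cap N(y)\cap C_0|$ is within $2\eta d$ of $d^2/h$.

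Let $a_x\in\mathbb R^{C_0}$ be the indicator vector of $N(x)\cap C_0$, with $d/h$ subtracted from every coordinate. Since $d\le h/2$, the last two estimates give
$$
\|a_x\|^2\ge0.4d,\qquad|\langle a_x,a_y\rangle|\le4\eta d\quad(x\ne y).
$$
As $\sum_y\xi(y)=0$, the vector $\sum_y\xi(y)a_y$ vanishes at all balanced vertices. It has fewer than $2s$ other coordinates, each at most $s$ in absolute value. So for every $x\in V(F)$,
\begin{equation}\label{e:kernel}
\Big|\sum_{y\in D}\xi(y)\langle a_x,a_y\rangle\Big|\le2s^2\le d/100 .
\end{equation}
Taking $x\in D$ gives $0.4d\le d/100+8s\eta d$, so $s\ge\ell$.

Again let $S$ contain each vertex of $D$ independently with probability $p=1/\ell$, and put
$$
X_x=\sum_{y\in S\setminus\{x\}}\xi(y)\langle a_x,a_y\rangle .
$$
By (\ref{e:kernel}), the mean of $X_x$ is within $pd/100$ of $-p\,\xi(x)\|a_x\|^2$. Its terms are at most $4\eta d$ in absolute value, and its variance is at most $32ps\eta^2d^2\le32d^2/\ell^8$. By (\ref{e:bern}) and Markov's inequality, we can choose $S$ so that $|S|\le8s/\ell$ and every $X_x$ is within $pd/10$ of its mean.

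For this choice, a vertex $x\notin S$ lies in $D$ if and only if $|X_x|>pd/5$. The numbers $X_x$ are determined by $F$, $C_0$ and $S$. Thus the record listing $S$ determines $C$.
\qed

\section{Inducibility}\label{s:ind}

\noindent
{\bf Proof of Theorem \ref{t:regular}.}
Suppose $H$ is connected. Its average codegree $d(d-1)/(h-1)$ is at most $d/(\ln h)^{10}$, so $d\le h/2$. By Lemma \ref{l:regular} we have $H\in\Q_h$, and Theorem \ref{t:main} applies. When $n$ is a power of $h$, the recursion for $g$ gives $g(n,h)=(n^h-n)/(h^h-h)$. Hence $i_H=h!/(h^h-h)$.

Suppose $H$ is disconnected. If $d=0$, then $i_H=1$. Otherwise, let $K$ be a component, so that $2\le|K|<h$, and let $v\in K$. In a nested balanced blowup, the part of $v$ contains $\Omega_H(n^{|K|})$ copies of $H[K]$. Add to such a copy one vertex from each part that does not correspond to a vertex of $K$. This produces $\Omega_H(n^h)$ copies of $H$ that are neither transversals nor contained in one part. They are not counted by $g(n,h)$, so $i_H>h!/(h^h-h)$.
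\qed

For Theorem \ref{t:sharp} we follow the idea of \cite{FSW} of deleting a few vertices from a symmetric graph. To preserve regularity, we delete a fiber from a well-known antipodal cover of a complete graph (the Thas--Somma construction, see \cite{GH}).

\medskip\noindent
{\bf Proof of Theorem \ref{t:sharp}.}
Let $r$ be a large prime, and let $k$ be the least integer with $M=r^{2k}\ge3e^r$. Fix a nondegenerate alternating form $\omega$ on $\mathbb F_r^{2k}$. Define a graph $J$ on $\mathbb F_r^{2k}\times\mathbb F_r$ by joining $(x,a)$ to $(y,b)$ when
$$
x\ne y\quad\text{and}\quad a-b=\omega(x,y).
$$
Each vertex has exactly one neighbor in each fiber $\{y\}\times\mathbb F_r$ other than its own. The maps $(x,a)\mapsto(x+z,a+\omega(x,z))$ are automorphisms, and they permute the $M$ fibers transitively.

Let $H$ be obtained by deleting one fiber. It has $h=(M-1)r$ vertices and is regular of degree $d=M-2$. A common neighbor of $(x,a)$ and $(y,b)$ in the fiber of $z\notin\{x,y\}$ exists in $J$ exactly when $\omega(x-y,z)=a-b$. So in $H$, two vertices of the same fiber have codegree zero, and two vertices of different fibers have codegree between $M/r-3$ and $M/r$. In particular, $H$ is connected. Since $\ln h=(1+o(1))r$, all codegrees are at most $(1+o(1))d/\ln h$.

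The graph $J$ has $Mr$ vertices and at least $M$ copies of $H$. Its balanced blowups give
$$
i_H\ge\frac{M\,h!}{(Mr)^h}=M\left(1-\frac1M\right)^{(M-1)r}\frac{h!}{h^h}\ge Me^{-r}\frac{h!}{h^h}\ge\frac{3\,h!}{h^h}>\frac{2\,h!}{h^h-h}.
$$
\qed

\section{Concluding remarks and open problems}

We have not tried to optimize the exponent $10$. We expect that Theorem \ref{t:sharp} gives the correct order.

\begin{conj}
There is a constant $c>0$ such that every sufficiently large connected $d$-regular graph on $h$ vertices with all codegrees at most $cd/\ln h$ is a fractalizer.
\end{conj}

Condition 3 cannot be dropped from the definition of $\Q_h$. Let $H$ be a Paley graph on $h+1$ vertices with one vertex deleted. Then $H$ satisfies Conditions 1 and 2, and its degrees differ by only one. Yet blowups of the Paley graph show that $i_H\ge(h+1)e^{-1}h!/h^h$. This is the phenomenon studied in \cite{FSW}.

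Our proof does not reach bounded degrees. In particular, it says nothing about the short cycles for which the Pippenger--Golumbic conjecture is still open. The factor $\ln h$ enters in two places: in the union bounds over the host, and in the cost of naming a vertex or a label in a record. It would be interesting to know whether there is a constant $d_0$ such that every connected regular graph of degree at least $d_0$ without $4$-cycles is a fractalizer.

\end{document}
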